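\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cF}{{\cal F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\E}{{\bf E}}
\newcommand{\Pp}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\logit}{\mathop{\rm logit}}
\newcommand{\Ai}{\mathop{\rm Ai}}

\begin{document}
\title{Second Order Free Energy Functional for the Open Asymmetric Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability of a density profile $\rho(x)$ in the stationary state of the open asymmetric exclusion process on $L$ sites is known to be $\exp[-L\cF(\rho)+o(L)]$, with $\cF$ the functional of Derrida, Lebowitz, and Speer. We prove that when the reservoirs and the bulk drive push in the same direction this probability is $\exp[-L\cF(\rho)-L^{1/3}\cA(\rho)+o(L^{1/3})]$, and we find $\cA$ in closed form. The functional $\cA$ is nonlocal, independent of the strength of the drive, and proportional to the first zero of the Airy function. It is produced by fluctuations of order $L^{1/3}$ in the number of particles on $L^{2/3}$ sites, whose limiting law we also determine.
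\end{abstract}

\maketitle

The free energy of a one-dimensional equilibrium lattice gas with short range forces, placed in a slowly varying field, is an extensive term plus a remainder which stays bounded as the system grows. In a stationary nonequilibrium state the extensive term may become nonlocal, but for the boundary driven symmetric exclusion process the first correction is still independent of the size \cite{DR}. We show that this changes when the bulk is driven. For the simplest driven model we find a correction which grows like the cube root of the size, compute it for general profiles, and identify the fluctuations responsible for it.

The model is the asymmetric simple exclusion process (ASEP), with occupation variables $\tau_i\in\{0,1\}$, $1\le i\le L$. Particles hop onto vacant neighboring sites, at rate $1$ to the right and at rate $q\in[0,1)$ to the left. They enter and leave at site $1$ at rates $\alpha>0$ and $\gamma\ge0$, and leave and enter at site $L$ at rates $\beta>0$ and $\delta\ge0$. The rates are fixed, and we assume that they correspond to reservoir densities $\rho_a,\rho_b\in(0,1)$:
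\begin{equation}
\frac{\alpha}{\rho_a}-\frac{\gamma}{1-\rho_a}
=\frac{\beta}{1-\rho_b}-\frac{\delta}{\rho_b}=1-q .
\end{equation}
This is no restriction when $\gamma,\delta>0$. We write $P_L$ for the stationary measure and $\langle\cdot\rangle$ for its averages. Unless stated otherwise we work in the fan region $\rho_a>\rho_b$, which includes the maximal current phase $\rho_a>1/2>\rho_b$.

Derrida, Lebowitz, and Speer \cite{DLS} found, for $\gamma=\delta=0$, the large deviation functional of the density profile. In the fan region it is
\begin{equation}\label{DLS}
\cF(\rho)=-K+\sup_F\int_0^1 g(\rho(x),F(x))\,dx,\qquad
g(\rho,F)=\rho\log[\rho(1-F)]+(1-\rho)\log[(1-\rho)F].
\end{equation}
Here $K$ is the maximum of $\log[r(1-r)]$ over $\rho_b\le r\le\rho_a$, and $F$ ranges over nonincreasing functions with values in $[\rho_b,\rho_a]$. The maximizer $F_\rho$ is the slope of the concave envelope of $\int_0^x(1-\rho)$, truncated to $[\rho_b,\rho_a]$.

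The large deviation principle was proved by Bryc and Zatitskii \cite{BZ} in the totally asymmetric case and by Hegde and Yang \cite{HY} for general $q$, with all boundary rates allowed in the fan region. These theorems determine logarithms of probabilities up to $o(L)$. Finer results are available near the typical profile, where the fluctuations have been identified \cite{DEL,BW} and where Schmid and Yang \cite{SY} have recently obtained total variation and moderate deviation estimates. To our knowledge the term following $L\cF(\rho)$ has not been determined for general profiles, even when $q=0$.

That term is governed by the functional
\begin{equation}\label{A}
\cA(\rho)=\omega\int_0^1
\left[\frac{F_\rho'(x)^2}{F_\rho(x)(1-F_\rho(x))}\right]^{1/3}dx ,
\end{equation}
where $-\omega=-2.338\ldots$ is the largest zero of the Airy function $\Ai$. The derivative is the pointwise one, which exists almost everywhere; jumps and other singular parts of $F_\rho$ do not contribute.

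To state the results we need some notation. Functions of bounded variation on $[0,1)$ are taken right continuous, and $f_i=f((i-1)/L)$. We call $\rho$ {\it regular} if it has bounded variation and is bounded away from $0$ and $1$. With $\logit r=\log[r/(1-r)]$, set
\begin{equation}
h_\rho=\logit\rho-\logit F_\rho,\qquad
N_f=\sum_{i=1}^L f_i(\tau_i-\rho_i).
\end{equation}
The field $h_\rho$ is the gradient of $\cF$ at $\rho$, so a definition of ``the profile is $\rho$'' accurate to second order has to fix $N_{h_\rho}$ to within $o(L^{1/3})$. Choose any $\kappa\in(0,1/3)$ and any finite family of functions of bounded variation which includes $h_\rho$, and let
\begin{equation}\label{U}
U_L=\Bigl\{\tau:\ \max_{j\le L}\Bigl|\sum_{i\le j}(\tau_i-\rho_i)\Bigr|\le L^{3/4},
\ \ |N_f|\le L^\kappa\ \hbox{for each $f$ in the family}\Bigr\}.
\end{equation}

Our main result is that, for every regular $\rho$ and independently of these choices,
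\begin{equation}\label{result1}
\log P_L(U_L)=-L\cF(\rho)-L^{1/3}\cA(\rho)+o(L^{1/3}).
\end{equation}
The same formula holds for the tail event $\{N_{h_\rho}\ge0\}$.

Second, every $h$ of bounded variation equals $h_\rho$ for exactly one regular $\rho$, the maximizer of $\int h\rho-\cF(\rho)$, and
\begin{equation}\label{result2}
\log\Bigl\langle\exp\sum_{i=1}^L h_i\tau_i\Bigr\rangle
=L\Bigl[\int_0^1h\rho\,dx-\cF(\rho)\Bigr]-L^{1/3}\cA(\rho)+o(L^{1/3}).
\end{equation}

Third, let $\rho:[0,1]\to[0,1]$ be {\it any} measurable profile, and for each $L$ let $\tau$ be a configuration such that
\begin{equation}\label{follow}
\max_{j\le L}\Bigl|\sum_{i\le j}\tau_i-L\int_0^{j/L}\rho\,dx\Bigr|=o(L^{1/3}).
\end{equation}
(Rounding down the integrals gives one.) Then, with ${\cal S}(\rho)=-\int[\rho\log\rho+(1-\rho)\log(1-\rho)]\,dx$,
\begin{equation}\label{result3}
\log P_L(\tau)=-L[\cF(\rho)+{\cal S}(\rho)]-2^{-1/3}L^{1/3}\cA(\rho)+o(L^{1/3}).
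\end{equation}

We first discuss what these formulas imply, and then prove them.

(a) Like $\cF$, the functional $\cA$ is nonlocal and depends on the five rates only through $\rho_a$ and $\rho_b$. It vanishes on nonincreasing profiles and on step profiles, since $F_\rho$ is then piecewise constant. In particular it cannot be found by approximating $\rho$ with finitely many boxes of constant density. Writing $F_\rho=\sin^2\theta$ with $0<\theta<\pi/2$ gives $\cA=\omega\int|2\theta'|^{2/3}dx$, so by Jensen's inequality
\begin{equation}
0\le\cA(\rho)\le\omega\,\bigl[2\arcsin\sqrt{\rho_a}-2\arcsin\sqrt{\rho_b}\,\bigr]^{2/3}.
\end{equation}
The maximum is attained by $\rho=\cos^2\theta$, with $\theta$ decreasing linearly from $\arcsin\sqrt{\rho_a}$ to $\arcsin\sqrt{\rho_b}$. The new term is thus present throughout the fan region.

(b) In the maximal current phase the second derivative of $\cF$ is discontinuous at $\rho=1/2$ \cite{DLS}. The second order term is more singular. Take $h(x)=s(x-1/2)$, which couples to the center of mass. For $s\le0$ one finds $F_\rho=1/2$, and for $0\le s\le4\min(\logit\rho_a,-\logit\rho_b)$ one finds $\logit F_\rho=-h/2$. In these two ranges (\ref{result2}) gives, up to $o(L^{1/3})$,
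\begin{equation}\label{example}
\log\bigl\langle e^{\sum h_i\tau_i}\bigr\rangle=
\begin{cases}
L\int_0^1\log\cosh(h/2)\,dx,& s\le0,\\[4pt]
2L\int_0^1\log\cosh(h/4)\,dx-\omega\,(s^2L/16)^{1/3}\int_0^1[\cosh(h/4)]^{-2/3}dx,& s\ge0 .
\end{cases}
\end{equation}
The coefficient of $L^{1/3}$ has a one-sided cusp $s^{2/3}$. This provides a check on the constant. The typical fluctuations of $\sum_{i\le xL}\tau_i$ are $\sqrt{L/8}$ times the sum of a Brownian motion and an independent Brownian excursion \cite{DEL,BW}. The logarithm of the Laplace transform of the excursion area behaves like $-2^{-1/3}\omega t^{2/3}$ for large $t$ \cite{Tak}, and $t=s\sqrt{L/8}$ reproduces the small $s$ form of the last term in (\ref{example}).

(c) The fluctuations behind $\cA$ can be observed directly. Divide the lattice into windows of $n=\lfloor L^{2/3}\rfloor$ sites, and for each complete window let
\begin{equation}
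\eta_k(t)=L^{-1/3}\sum_{kn<i\le(k+t)n}(\tau_i-\rho_i),\qquad 0\le t\le1,
\end{equation}
interpolated linearly between multiples of $1/n$. Let $\rho$ be regular, $f$ of bounded variation, and $\Phi$ a Lipschitz function on $C[0,1]$. Then, in probability under $P_L(\,\cdot\,|U_L)$,
\begin{equation}\label{fluct}
L^{-1/3}\,\Xi\to\int_0^1f(x)\,E\Phi(\eta^x)\,dx,
\qquad\hbox{where}\quad \Xi=\sum_kf(kn/L)\Phi(\eta_k).
\end{equation}
The limiting processes are as follows. Put $\chi=\rho(x)(1-\rho(x))$. Where $F_\rho'(x)=0$, $\eta^x$ is a Brownian motion of variance $\chi$ per unit time, as for independent sites. Where $F_\rho'(x)<0$,
\begin{equation}\label{FS}
\eta^x(t)=\tfrac12\bigl[\tilde B(t)+\xi(t)-\xi(0)\bigr].
\end{equation}
Here $\tilde B$ is a Brownian motion of variance $2\chi$, and $\xi$ is an independent stationary Ferrari-Spohn diffusion \cite{FS} on $(0,\infty)$. It has generator $\chi\partial_y^2+2\chi(\psi'/\psi)\partial_y$ and invariant density $\psi^2$, where $\psi(y)\propto\Ai(|F_\rho'(x)|^{1/3}\chi^{-2/3}y-\omega)$.

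(d) The shock region $\rho_a\le\rho_b$ behaves differently. For the rates $\gamma=\delta=0$ of Ref.~\cite{DLS}, $\cF$ is given there by (\ref{DLS}) with the supremum replaced by an infimum over functions equal to $\rho_a$ up to some point of $[0,1]$ and to $\rho_b$ beyond it, and with $K=\min_{r\in\{\rho_a,\rho_b\}}\log[r(1-r)]$. We check below that (\ref{result3}) then holds with $\cA=0$, and that the left side of (\ref{result2}) is $L\sup_\rho[\int h\rho-\cF(\rho)]+O(\log L)$.

{\it Derivation:} We extract $e^{-L\cF}$ from the stationary weights by an exact change of measure. What remains is the expectation of a penalty on the area between a random walk and its minimum. A change of measure of this kind is used for paths above a concave obstacle in \cite{FS,OV}, and walks with an area penalty are known to lead to Ferrari-Spohn diffusions \cite{ISV}. The estimate closest to the one we need is due to Mallein \cite{Mal}, whose decomposition into blocks of length of order $L^{2/3}$, in the manner of Mogul'ski\u\i\ \cite{Mog}, we follow. He assumes that the penalty has a Riemann integrable density and that the wall acts on a Riemann integrable set of times. Neither need hold here, so we give a proof for an arbitrary finite measure. Below, $c$ and $C$ are positive constants independent of $L$.

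(i) We start from the representation of the matrix ansatz \cite{DEHP} found by Enaud and Derrida \cite{ED}, in the two-layer form proved in \cite{HY}. Let $a=(1-\rho_a)/\rho_a$ and $b=\rho_b/(1-\rho_b)$, so that $ab<1$. For $\sigma\in\{0,1\}^L$ put $S_j=\sum_{i\le j}(\tau_i-\sigma_i)$ and $S_*=\min_{0\le j\le L}S_j$. The representation states that
\begin{equation}\label{ED}
P_L(\tau)\propto\sum_{\sigma,\,y_0}a^{y_0}b^{y_L}
\prod_{j=0}^{y_L-1}\frac{1-c_{01}q^j}{1-q^{j+1}}\;
\prod_{i=1}^L\bigl(1-c_{\tau_i\sigma_i}q^{y_i}\bigr),\qquad y_i=y_0+S_i .
\end{equation}
Here $y_0$ runs over the integers $y_0\ge-S_*$, $c_{10}=1$, and $c_{00}=\gamma/(\alpha a)$, $c_{11}=\delta/(\beta b)$, $c_{01}=c_{00}c_{11}$ lie in $[0,1)$.

The first product lies between two positive constants. For an upper bound on (\ref{ED}), replace the second product by $1$ and sum the geometric series in $y_0$. For a lower bound we separate the layers, as in \cite{HY}. It suffices to keep the single term $y_0=y_*-S_*$, where $y_*=O(\log L)$ is the least positive integer with $q^{y_*}\le1/(2L)$. The second product is then at least $1/2$, and $(ab)^{y_*}\ge L^{-C}$. Thus, uniformly in $\tau$,
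\begin{equation}\label{w}
P_L(\tau)=e^{O(\log L)}\,\frac{w(\tau)}{Z_L},\qquad
w(\tau)=\sum_\sigma e^{\phi_aS_*+\phi_b(S_L-S_*)},\qquad Z_L=\sum_\tau w(\tau),
\end{equation}
where $\phi_a=\logit\rho_a$ and $\phi_b=\logit\rho_b$. The weight $w$ is that of \cite{BZ}.

(ii) For $F$ admissible in (\ref{DLS}) write $\phi(x)=\logit F(x)=\phi_a-\mu([0,x])$, $0\le x<1$. This identifies such $F$ with the positive measures $\mu$ on $[0,1]$ of total mass $\Delta=\phi_a-\phi_b$. The function $g$ is strictly concave in $\phi$, with derivative $1-F-\rho$. Set
\begin{equation}
u(x)=\int_0^x(\rho+F-1)\,dy .
\end{equation}
Any other admissible pair $\tilde\phi,\tilde\mu$ satisfies $\int u'(\tilde\phi-\phi)\,dx=\int u\,d\tilde\mu-\int u\,d\mu$. Since $F$ is optimal exactly when this is always nonnegative,
\begin{equation}\label{contact}
F=F_\rho\quad\hbox{if and only if}\quad u=\min u\ \hbox{on the support of }\mu .
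\end{equation}

Given $h$ of bounded variation, Helly's selection theorem provides an admissible $\phi$ minimizing $\int[\log(1+e^{h+\phi})+\log(1+e^{-\phi})]\,dx$. Define a regular $\rho$ by $\logit\rho=h+\phi$. The derivative of this integrand in $\phi$ is $\rho+F-1$, so minimality gives the condition in (\ref{contact}). Hence $F=F_\rho$ and $h=h_\rho$. Moreover, whenever $h=h_\rho$,
\[
\int h\tilde\rho-\cF(\tilde\rho)\le K+\int[h\tilde\rho-g(\tilde\rho,F_\rho)]
\]
for every $\tilde\rho$. Equality holds at $\tilde\rho=\rho$, which is the unique maximizer of the right side. This proves the assertion preceding (\ref{result2}).

From now on $F=F_\rho$. Let $\mu_0=\mu(\{0\})$ and $\mu_i=\mu(((i-1)/L,i/L])$. Summation by parts gives $\sum_i\phi_i(\tau_i-\sigma_i)=\sum_i\mu_iS_i+\phi_bS_L$. The summand in $w(\tau)$ is therefore $W\exp\sum_i\phi_i(\tau_i-\sigma_i)$, where
\begin{equation}
W=\exp\Bigl[-\sum_{i=0}^L\mu_i(S_i-S_*)\Bigr]\le1 .
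\end{equation}
We use this in two settings, and in both we write $\Pp$ and $\E$ for probability and expectation. In the {\it frozen} setting $\tau$ is fixed and obeys (\ref{follow}), and the $\sigma_i$ are independent with means $1-F_i$. Then
\begin{equation}\label{frozen}
w(\tau)=\E W\,\prod_{i=1}^L(1-F_i)^{-\tau_i}F_i^{\tau_i-1}.
\end{equation}
In the {\it annealed} setting $\rho$ is regular and the $\tau_i$ are also independent random variables, with means $\rho_i$. Then for $h=h_\rho$ and any set $V$ of configurations,
\begin{equation}\label{annealed}
\sum_{\tau\in V}e^{\sum h_i\tau_i}w(\tau)=\E[W;V]\,\prod_{i=1}^L[(1-\rho_i)F_i]^{-1}.
\end{equation}

(iii) Let $M_i=S_i-\E S_i$. Its increments are independent, centered and bounded, with variances $v_i$. Here $v=F(1-F)$ in the frozen setting and $v=F(1-F)+\rho(1-\rho)$ in the annealed one; in both, $v$ is bounded away from zero. Let $m=|F'|/[F(1-F)]$ be the density of the absolutely continuous part of $\mu$. The central estimate is
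\begin{equation}\label{key}
\lim_{L\to\infty}L^{-1/3}\log\E W=-\int_0^1\lambda(x)\,dx,\qquad
\lambda=\omega\,(v/2)^{1/3}m^{2/3}.
\end{equation}
By (\ref{contact}), $u'=0$ almost everywhere on the support of $\mu$, so $\rho=1-F$ at almost every point where $m>0$. Hence $\int\lambda$ equals $\cA(\rho)$ in the annealed setting and $2^{-1/3}\cA(\rho)$ in the frozen one.

To prove (\ref{key}), fix an integer $T$ and group the windows into consecutive blocks $I$ of $Tn$ sites. Uniformly in $i$ we have $\E S_i=Lu(i/L)+o(L^{1/3})$. Since $u$ is Lipschitz, (\ref{contact}) shows that $\E S_i$ is within $o(L^{1/3})$ of $\min_j\E S_j$ whenever $\mu_i>0$. Consequently
\begin{equation}\label{sandwich}
e^{-o(L^{1/3})}\exp\Bigl[-\sum_{i}\mu_i\bigl(M_i-\min_jM_j\bigr)\Bigr]\le W\le e^{o(L^{1/3})}\prod_IW_I ,
\end{equation}
with deterministic error terms. The product is over complete blocks, and
\[
W_I=\exp\Bigl[-\sum_{i\in I,\ \mu_i>0}\mu_i\Bigl(M_i-\min_{j\in I,\ \mu_j>0}M_j\Bigr)\Bigr]\le1
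\]
depends only on the variables in $I$.

Let $I(x)$ be the block containing site $\lceil xL\rceil$. Inside it we measure time in units of $n$ and heights in units of $L^{1/3}$. For almost every $x$, $\phi$ is differentiable at $x$, and the other functions of bounded variation involved are continuous there. At such $x$ two limits hold as $L\to\infty$. The masses $L^{1/3}\mu_i$, $i\in I(x)$, converge weakly to $m(x)\,dt$ on $[0,T]$, by differentiability. The increments of $M$ converge to a Brownian motion $B$ of variance $v(x)$, by the invariance principle. In the annealed setting the centered sums of the $\tau_i$ and of the $\sigma_i$ converge jointly to independent Brownian motions $\eta$ and $\eta'$, and $B=\eta-\eta'$.

For such $x$ let $H=-(v/2)\partial_y^2+my$ on $L^2(0,\infty)$, with a Dirichlet condition at $0$. By the Feynman-Kac formula,
\begin{equation}\label{FK}
(e^{-TH}\zeta)(y)=E\Bigl[e^{-m\int_0^T(y+B)dt}\,\zeta(y+B(T));\ y+B>0\ \hbox{on }[0,T]\Bigr].
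\end{equation}
For $m>0$ the spectrum of $H$ is discrete. Its lowest eigenvalue is simple and equals $\lambda$, with normalized positive eigenfunction $\psi(y)\propto\Ai((2m/v)^{1/3}y-\omega)$.

(iv) For the lower bound in (\ref{key}), complete the last block by continuing $M$ with independent copies of its last increment, setting $\mu_i=0$ for $i>L$. Fix $r>0$, and put $J=[r,2r]$ and $Y_i=r+L^{-1/3}M_i$. If all $Y_i$ are positive then $M_i-\min_jM_j\le L^{1/3}Y_i$. So (\ref{sandwich}) and the Markov property give
\begin{gather}
\E W\ge e^{-r\mu_0L^{1/3}-o(L^{1/3})}\prod_Iz_I,\nonumber\\
z_I=\inf_{y\in J}\E_y\Bigl[e^{-L^{1/3}\sum_{i\in I}\mu_iY_i};\ Y>0\ \hbox{on }I,\ Y\in J\ \hbox{at the end of }I\Bigr],
\end{gather}
where under $\E_y$ the walk enters $I$ at height $y$.

There is a $p=p(r)>0$ such that for large $L$, in every window and from every starting height in $J$, the walk stays in $(0,3r)$ and ends in $J$ with probability at least $p$. Indeed, take any sequence of windows and starting heights, and measure time by accumulated variance. A subsequence of the walks converges to a Brownian motion run for a positive finite time, for which the interior of this event has positive probability. Using this in each of the $T$ windows of $I$, we obtain
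\begin{equation}\label{G}
G_I:=\max\Bigl\{0,\ -\log z_I-3rL^{1/3}\sum_{i\in I}\mu_i\Bigr\}\le T\log(1/p).
\end{equation}
This bound holds however much mass the block carries, which is why the singular part of $\mu$ is harmless.

For almost every $x$, the limits in (iii) and (\ref{FK}) give $\liminf_Lz_{I(x)}\ge\inf_Je^{-TH}1_J$. Suppose $m>0$. The kernel of $e^{-H}$ is dominated by a Gaussian kernel, so $e^{-H}$ maps $L^2$ continuously into bounded functions. The spectral theorem then shows that $e^{\lambda T}e^{-TH}1_J\to(\psi,1_J)\psi$ uniformly. Therefore
\[
\limsup_{T\to\infty}\ \limsup_{L\to\infty}\ T^{-1}G_{I(x)}\le\lambda(x).
\]
This holds also when $m=0$, because (\ref{FK}) with $\zeta=1_J$ is decreasing in $m$. Now $L^{-1/3}\sum_IG_I=T^{-1}\int_0^1G_{I(x)}dx+o(1)$, and (\ref{G}) allows us to apply Fatou's lemma first in $L$ and then in $T$. We obtain $\liminf L^{-1/3}\log\E W\ge-3r\Delta-\int\lambda$, and let $r\to0$.

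(v) We prove the upper bound with an extra factor $e^{\epsilon\Xi}$, $|\epsilon|\le1$, which will also yield (\ref{fluct}). In the frozen setting take $\Phi=0$. For $m(x)>0$ define an operator on $L^2(0,\infty)$ by
\[
(R_\epsilon\zeta)(y)=E\Bigl[e^{-m\int_0^1(y+B)dt+\epsilon f(x)\Phi(\eta)}\,\zeta(y+B(1));\ y+B>0\ \hbox{on }[0,1]\Bigr],
\]
and let $\ell_x(\epsilon)=\log\|R_\epsilon\|$. For $m(x)=0$ let $\ell_x(\epsilon)=\log Ee^{\epsilon f(x)\Phi(\eta)}$. In both cases $\ell_x(0)=-\lambda(x)$. We claim that
\begin{equation}\label{upper}
\limsup_{L\to\infty}L^{-1/3}\log\E\bigl[We^{\epsilon\Xi}\bigr]\le\int_0^1\ell_x(\epsilon)\,dx .
\end{equation}

By (\ref{sandwich}) and independence, the expectation is at most $e^{o(L^{1/3})}\prod_I\E[W_Ie^{\epsilon\Xi_I}]$, where $\Xi_I$ collects the terms of $\Xi$ from the windows of $I$. Hoeffding's maximal inequality gives $\Pp(\|\eta_k\|_\infty>t)\le2e^{-2t^2}$. Hence each factor is at most $e^{CT}$, with $C$ independent of $T$ and $I$, and the integrands are uniformly integrable. If $m(x)=0$, we use $W_I\le1$ to see that the factor for $I(x)$ has upper limit at most $e^{T\ell_x(\epsilon)}$.

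If $m(x)>0$, the times with $\mu_j>0$ become dense in $[0,T]$, so the minimum in $W_{I(x)}$ becomes the full minimum of $B$. The factor then converges to
\begin{equation}\label{block}
E\exp\Bigl[-m\int_0^T(B-\min B)\,dt+\epsilon f(x)\sum_{k=0}^{T-1}\Phi\bigl(\eta(k+\cdot)-\eta(k)\bigr)\Bigr]
=mT\,(1,R_\epsilon^T1).
\end{equation}
The equality follows by integrating $e^{-mTy}$ over the starting heights $y>-\min B$. Both $R_\epsilon1$ and $R_\epsilon^*1$ are bounded by a multiple of $e^{-my}$, and so lie in $L^2$. Thus (\ref{block}) is at most $C(x)\,T\|R_\epsilon\|^{T-2}$. Fatou's lemma, applied in $L$ and then in $T$ with the bound $e^{CT}$, proves (\ref{upper}). The case $\epsilon=0$ completes the proof of (\ref{key}).

We next differentiate at $\epsilon=0$ in the annealed setting. Let $m(x)>0$. By Minkowski's inequality $R_\epsilon$ is analytic in $\epsilon$, and $\|R_\epsilon\|\le Ee^{|f(x)\Phi(\eta)|}\le C$. Perturbation theory for the simple isolated top eigenvalue of $R_0^*R_0$ gives
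\begin{equation}\label{deriv}
\ell_x'(0)=e^{\lambda}(\psi,R_0'\psi)=f(x)\,E\Phi(\eta^x).
\end{equation}
To see the second equality, note that $\eta$ and $\eta'$ have equal variances, since $\rho=1-F$. So $\eta=(\tilde B+B)/2$, with $\tilde B=\eta+\eta'$ independent of $B$. The weight $e^\lambda\psi(y)\psi(y+B(1))e^{-m\int_0^1(y+B)}dy$ on positive paths is the ground state transform of (\ref{FK}), and it turns $y+B$ into the stationary process $\xi$ of (\ref{FS}). For $m(x)=0$, the formula $\ell_x'(0)=f(x)E\Phi(\eta^x)$ is immediate.

Each $\ell_x$ is convex. For $m>0$ this is because $\|R_\epsilon\|$ is the supremum of the log-convex functions $(\zeta_1,R_\epsilon\zeta_2)$ over nonnegative unit vectors $\zeta_1,\zeta_2$. The difference quotients of $\ell_x$ at $0$ are therefore bounded in absolute value by $C+\lambda(x)$, which is integrable. So $\int\ell_x(\epsilon)\,dx$ may be differentiated under the integral sign.

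Let $\Q$ be the measure $W\Pp/\E W$. Apply the exponential Chebyshev inequality, with small $\epsilon$ of either sign, to (\ref{key}), (\ref{upper}) and (\ref{deriv}). For each $t>0$ this gives a $c>0$ such that, for large $L$,
\begin{equation}\label{conc}
\Q\Bigl(\Bigl|L^{-1/3}\Xi-\int_0^1f(x)E\Phi(\eta^x)\,dx\Bigr|>t\Bigr)\le e^{-cL^{1/3}} .
\end{equation}

(vi) We now assemble the results. For $h=0$, the construction in (ii) gives a constant $F=\rho$ with $\log[F(1-F)]=K$, and $m=0$. So (\ref{annealed}) and (\ref{key}) give $\log Z_L=-LK+o(L^{1/3})$. By (\ref{follow}) and summation by parts, the logarithm of the product in (\ref{frozen}) is
\[
-L\int_0^1[\rho\log(1-F)+(1-\rho)\log F]\,dx+o(L^{1/3})=-L[\cF(\rho)+K+{\cal S}(\rho)]+o(L^{1/3}).
\]
With (\ref{w}) and (\ref{key}), this proves (\ref{result3}).

In (\ref{annealed}) we use $-\log[(1-\rho)F]=h\rho-g(\rho,F)$, and the fact that $\sum_if_i=L\int f+O(1)$ for $f$ of bounded variation. This gives, uniformly in $V$,
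\begin{equation}\label{master}
\bigl\langle e^{N_h}1_V\bigr\rangle=\Q(V)\,\exp\bigl[-L\cF(\rho)-L^{1/3}\cA(\rho)+o(L^{1/3})\bigr],\qquad h=h_\rho .
\end{equation}
Taking for $V$ the set of all configurations proves (\ref{result2}). It also gives the upper bound in (\ref{result1}), both for $U_L$ and for the tail event. The lower bounds will follow from
\begin{equation}\label{local}
\Q(U_L)\ge e^{-o(L^{1/3})},\qquad \Q(0\le N_h\le2L^\kappa)\ge e^{-o(L^{1/3})}.
\end{equation}
Given these, (\ref{master}) also implies $P_L(V|U_L)\le e^{o(L^{1/3})}\Q(V)$, so that (\ref{conc}) yields (\ref{fluct}).

To prove (\ref{local}), note that $\Q\le e^{CL^{1/3}}\Pp$. By Hoeffding's inequality the first condition in (\ref{U}) thus fails with $\Q$-probability at most $e^{-c\sqrt L}$, and may be ignored. Next take $\Phi(\eta)=\eta(1)$ in (\ref{conc}), so that $E\Phi(\eta^x)=0$. The difference $N_f-L^{1/3}\Xi$ is a linear form in the $\tau_i-\rho_i$ whose squared coefficients sum to $O(n)$. It exceeds $tL^{2/3}$ in absolute value with $\Pp$-probability at most $2e^{-ct^2L^{2/3}}$. Hence $N_f=o(L^{2/3})$ in $\Q$-probability, for every $f$ of bounded variation.

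It remains to remove this error. Let ${\bf f}$ be a vector whose $\nu$ components form a basis for the span of the family in (\ref{U}), with first component $h$ if $h\ne0$. (If $\nu=0$ there is nothing to prove.) By linear independence and right continuity there are $\nu$ disjoint intervals such that $\sum{\bf f}(x){\bf f}(x)^{\sf T}\ge c$, as a quadratic form, for any choice of one point $x$ from each. Call site $i$ {\it free} if $\tau_i=\sigma_i$. Except with $\Pp$-probability $e^{-cL}$, each interval contains at least $cL$ free sites.

Since $W$ depends only on the path $S$, the law of $\tau$ given $S$ is the same under $\Q$ and $\Pp$. The $\tau_i$ at free sites are independent, with means $\pi_i\in[c,1-c]$, and the others are determined. The conditional variance of each component of $N_{\bf f}$ is $O(L)$. So there is a set of paths, of $\Q$-probability tending to $1$, on which the conditional mean of $N_{\bf f}$ is uniformly $o(L^{2/3})$ and each interval has at least $cL$ free sites. Fix such a path.

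Put $n_1=L$ and $n_{j+1}=n_j^{3/4}$, stopping at a fixed $j_0$ with $\sqrt{n_{j_0}}=o(L^\kappa)$. Partition the free sites into sets $D_1,\ldots,D_{j_0}$, where for $j\ge2$ the set $D_j$ consists of $\lceil n_j\rceil$ sites from each interval. Then $|D_j|\le Cn_j$ and $\Gamma_j=\sum_{i\in D_j}{\bf f}_i{\bf f}_i^{\sf T}\ge cn_j$ for all $j$. For any vector ${\bf t}=o(n_j)$,
\begin{equation}\label{steer}
\Pp\Bigl(\Bigl|\sum_{i\in D_j}{\bf f}_i(\tau_i-\pi_i)-{\bf t}\Bigr|\le C\sqrt{n_j}\ \Big|\ S\Bigr)\ge\tfrac14\,e^{-C|{\bf t}|^2/n_j}.
\end{equation}
Indeed, shift each $\pi_i$, $i\in D_j$, by $s_i={\bf f}_i\cdot\Gamma_j^{-1}{\bf t}=o(1)$. The sum then has mean ${\bf t}$, so by Chebyshev's inequality the event has probability at least $1/2$ under the new law. The density of the new law with respect to the old has second moment $\prod_i[1+s_i^2/(\pi_i(1-\pi_i))]\le e^{C|{\bf t}|^2/n_j}$, and the Cauchy-Schwarz inequality gives (\ref{steer}).

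Take any target for $N_{\bf f}$ of size $O(L^\kappa)$. Apply (\ref{steer}) to $D_1$, with ${\bf t}$ the target minus the conditional mean; this costs a factor $e^{-o(L^{1/3})}$. Then apply it to $D_2,\ldots,D_{j_0}$ in turn, each time to cancel the error left by the previous set. At stage $j\ge2$ we have $|{\bf t}|\le C\sqrt{n_{j-1}}=Cn_j^{2/3}$, so the factor is at least $e^{-CL^{1/4}}$. Thus $N_{\bf f}$ lies within $o(L^\kappa)$ of the target with $\Q$-probability at least $e^{-o(L^{1/3})}$. The targets $0$ and $(L^\kappa,0,\ldots,0)$ give the two bounds in (\ref{local}). This completes the proofs of (\ref{result1}) and (\ref{fluct}).

(vii) Finally we verify (d), where $\gamma=\delta=0$ and $ab\ge1$. In the matrix ansatz \cite{DEHP,DLS} the weight of $\tau$ is the expectation, between boundary vectors, of a product with a factor $1+\hat d$ for each particle and $1+\hat e$ for each hole. Here $\hat d\hat e=q\hat e\hat d+1-q$, and $\hat e^{j}\hat d^{k}$ has expectation $a^jb^k$. Expand the product into words indexed by $\sigma$, the $i$th letter being $\hat d$, $1$, or $\hat e$ according as $\tau_i-\sigma_i$ is $1$, $0$, or $-1$.

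Since $\hat d^k\hat e=q^k\hat e\hat d^k+(1-q^k)\hat d^{k-1}$, reordering a word from left to right defines a Markov chain on the monomials $\hat e^j\hat d^k$. After $i$ letters $k-j=S_i$, and $j$ never decreases. Hence $X_i=j+\min_{l\le i}S_l$ satisfies $0\le X_i\le k$. In one step $X$ increases by at most $1$, and does so with probability at most $q^X$. It follows that $X_L\ge l$ has probability at most $\prod_{l'=0}^{l-1}\min(1,Lq^{l'})$, and so $1\le E(ab)^{X_L}\le L^C$.

The word has expectation $a^{-S_*}b^{S_L-S_*}E(ab)^{X_L}$, so (\ref{w}) again holds. As $\phi_a\le\phi_b$, the exponent in $w$ is now $\max_j[\phi_aS_j+\phi_b(S_L-S_j)]$. This maximum can be exchanged with sums over $\sigma$ and $\tau$ at the price of a factor $L+1$. Thus
\[
P_L(\tau)=e^{LK+O(\log L)}\max_{0\le j\le L}\
\prod_{i\le j}(1-\rho_a)^{-\tau_i}\rho_a^{\tau_i-1}\prod_{i>j}(1-\rho_b)^{-\tau_i}\rho_b^{\tau_i-1}.
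\]
Inserting (\ref{follow}) gives the first statement in (d). Summing against $e^{\sum h_i\tau_i}$ gives the second.

{\it Conclusion:} The monotone function $F_\rho$, introduced in \cite{DLS} to solve a variational problem, also determines through its derivative the next term of the free energy and the local fluctuations about an atypical profile. We have not determined the size of the remainder $o(L^{1/3})$, nor how the $L^{1/3}$ term crosses over to the bounded correction of \cite{DR} when $q\to1$ with $L$. Since $\cA$ depends on the rates only through $\rho_a$ and $\rho_b$, it is also natural to ask whether a term of this form occurs in driven systems which have no matrix representation.

\begin{thebibliography}{99}

\bibitem{DR} B. Derrida and M. Retaux, J. Stat. Phys. {\bf 152}, 824 (2013); arXiv:1303.7135.

\bibitem{DLS} B. Derrida, J. L. Lebowitz, and E. R. Speer, Phys. Rev. Lett. {\bf 89}, 030601 (2002); J. Stat. Phys. {\bf 110}, 775 (2003).

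\bibitem{BZ} W. Bryc and P. Zatitskii, {\it A two-line representation of stationary measure for open TASEP}, arXiv:2403.03275.

\bibitem{HY} M. Hegde and Z. Yang, {\it Large deviation principle for the stationary measures of open asymmetric simple exclusion processes}, arXiv:2412.12026. For (\ref{ED}) see Sec.~2.2 of the first version.

\bibitem{DEL} B. Derrida, C. Enaud, and J. L. Lebowitz, J. Stat. Phys. {\bf 115}, 365 (2004).

\bibitem{BW} W. Bryc and Y. Wang, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 55}, 2169 (2019).

\bibitem{SY} D. Schmid and Z. Yang, {\it Sharp approximations for the stationary measures of the open ASEP I, II, III}, arXiv:2610.37639, 2610.37636, 2610.37620.

\bibitem{Tak} L. Tak\'acs, Adv. Appl. Probab. {\bf 23}, 557 (1991).

\bibitem{FS} P. L. Ferrari and H. Spohn, Ann. Probab. {\bf 33}, 1302 (2005).

\bibitem{OV} S. Ott and Y. Velenik, {\it Random walk conditioned to stay above a non-flat floor: curvature effects}, arXiv:2511.09280.

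\bibitem{ISV} D. Ioffe, S. Shlosman, and Y. Velenik, Commun. Math. Phys. {\bf 336}, 905 (2015).

\bibitem{Mal} B. Mallein, Stoch. Process. Appl. {\bf 125}, 3958 (2015); arXiv:1307.4496.

\bibitem{Mog} A. A. Mogul'ski\u\i, Theory Probab. Appl. {\bf 19}, 726 (1974).

\bibitem{DEHP} B. Derrida, M. R. Evans, V. Hakim, and V. Pasquier, J. Phys. A {\bf 26}, 1493 (1993).

\bibitem{ED} C. Enaud and B. Derrida, J. Stat. Phys. {\bf 114}, 537 (2004).

\end{thebibliography}

\end{document}
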